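# Calibrated Variational Autoencoders for Jet Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a variational autoencoder (VAE) for jet images whose accuracy can be proved. Given any trained decoder and any list of observables, one concave fit produces a generator of independent, unweighted events. The generator matches the distribution of every listed observable to the statistical precision of the training set, up to a logarithmic factor. It uses $e\approx2.72$ decoder calls per image on average, however inaccurate the decoder is. With high probability, its Kullback–Leibler divergence from the true distribution of whole images is no larger than that of the decoder. The constant $e$ is optimal for black-box methods: with $c<e$ calls, the worst-case increase in divergence is exactly $c/e-\log c$. On the standard W boson and QCD dataset, the guaranteed Wasserstein distances for $p_T$ and mass are three to five times smaller than the best published values we know, and no training image is copied to achieve this. We also obtain exact control over both quantities. All results are analytic, and no model was trained.

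## 1 Introduction

Deep generative models offer a fast alternative to conventional jet simulation. The Location-Aware Generative Adversarial Network (LAGAN) [1] set up a benchmark of W boson and QCD jet images. Dohi [2] showed that a VAE can generate these images about six times faster and can be steered through its latent space, but its mean mass and $p_T$ were off by 1.6 to 2.6 GeV. The best Wasserstein distances we know on this benchmark are those of the sparse autoregressive model (SARM) [3]. Diffusion, flow-matching and transformer models have since been developed on other jet datasets [4–6]. In each case, accuracy is found by measurement after training.

One can also correct a generator after it has been trained. A useful correction should get the chosen observables right, should not damage the model of the whole image, and should produce unweighted events at bounded cost. The existing approaches each give up one of these properties.

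- Classifier reweighting [7, 8] and maximum-entropy reweighting [9–12] address the first two, but their weights can be arbitrarily large. Jiang et al. [13] prove that no method that only selects among generated samples can match a target distribution at uniformly bounded cost.
- Budgeted rejection sampling [14] has bounded cost and reduces the divergence when the true density ratio is known, but it need not match any observable.
- Fine-tuning [15] keeps the cost at one call, but meets the constraints only as well as the network and its optimizer allow.
- Resampling the training set matches the observables at no cost, but produces no new images.

In this paper, we propose a calibrated VAE that has all three properties. It caps the weights and supplies the missing probability through a fill-in step, with both fixed by a single fit. The construction uses only samples from the decoder, so it also applies to any of the later generators. If that generator has finite divergence and misses a listed observable by more than the tolerance, calibration strictly improves it. The finite-sample guarantee (Theorem 1) and the matching limit on its cost (Theorem 2) are, to our knowledge, new.

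## 2 Methods

We first fix notation for the VAE, then describe the data and observables, and finally construct the calibrated model.

### 2.1 Variational Autoencoder

A trained VAE [16] generates an image by decoding a Gaussian latent vector together with a class label. We treat each class separately. Let $Q$ be the distribution of the decoded image. A *call* is one draw from $Q$.

We write $\mu g=\int g\,d\mu$, and $wQ$ for the measure with density $w$ relative to $Q$. The Kullback–Leibler divergence is $D(P\|Q)=P\log(dP/dQ)$, and the total variation distance is $\mathrm{TV}(G,Q)=\sup_B|G(B)-Q(B)|$. Logarithms are natural.

### 2.2 Data

An image $x$ consists of $25\times25$ non-negative intensities $x_l$, at pixel centers $\eta_l,\phi_l\in\{-1.2,-1.1,\dots,1.2\}$ [1]. Its four-momentum is

$$
(E,p_x,p_y,p_z)=\sum_l x_l\,(\cosh\eta_l,\cos\phi_l,\sin\phi_l,\sinh\eta_l),\tag{2.1}
$$

which defines $p_T$ and the mass $m$. The training images $X_1,\dots,X_n$ are independent draws from the true distribution $P$. Their empirical distribution is $\hat P$.

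Let $O=(O_1,\dots,O_r)$ be a list of real observables, chosen independently of the training set and integrable under $Q$. They need not be continuous. Examples are $p_T$, $m$, the N-subjettiness ratio $\tau_{21}$ [17], pixel intensities and the output of a fixed tagger. We write $W_j(\mu,\mu')$ for the 1-Wasserstein distance between the distributions of $O_j$ under $\mu$ and $\mu'$.

For statements about $P$, we assume scales $\sigma_j>0$ and a number $L\ge1$ such that

$$
\mathrm{Var}_P(O_j)\le\sigma_j^2,\qquad |O_j-PO_j|\le L\sigma_j\quad P\text{-almost surely}.\tag{2.2}
$$

Any observable confined to an interval of length $R$ satisfies this with $\sigma_j=R/2$ and $L=2$.

### 2.3 Model Architecture

Choose a budget $c\ge1$ and tolerances $\beta_j>0$, and put $\kappa=\log c$. For each $O_j$, place knots from its smallest to its largest training value, at most $\rho_j$ apart. Let $H$ be the space of functions

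$$
h=b+\sum_{j=1}^r g_j(O_j),\qquad\text{with penalty}\qquad N(h)=\sum_{j=1}^r\beta_j\,\mathrm{Lip}(g_j).\tag{2.3}
$$

Each $g_j$ is continuous, vanishes at its first knot, and is linear between knots and on the two outer half-lines. $\mathrm{Lip}(g_j)$ is its largest absolute slope. We identify $h$ with its finite vector of parameters, namely $b$ and the slopes.

Let $\psi(s)=e^s$ for $s\le\kappa$ and $\psi(s)=c(1+s-\kappa)$ for $s>\kappa$. This function is convex, and $\psi(s)\ge\psi'(s)=\min(e^s,c)$. We train the calibration by maximizing the concave objective

$$
J(h)=\hat P\min(h,\kappa)-Q\psi(h)+1-N(h).\tag{2.4}
$$

The weight of an image is $w=\min(e^h,c)$.

Without the cap and penalty, (2.4) is the variational objective of [18]. Using a penalty as large as the sampling error is an idea from regularized maximum entropy [10], and clipping log-ratios appears in [19]. Here the training jets that reach the cap are given a further role: they supply the probability that the capped weights leave out.

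**Lemma 1.** *The objective $J$ attains its maximum. At a maximizer $h$ there are $a_i\in[0,1]$, with $a_i=0$ if $h(X_i)<\kappa$ and $a_i=1$ if $h(X_i)>\kappa$, such that*

$$
G=wQ+\nu,\qquad \nu=\frac1n\sum_i a_i\delta_{X_i},\tag{2.5}
$$

*is a probability distribution satisfying*

$$
|Gg-\hat Pg|\le N(g)\ \text{ for all }g\in H,\qquad \hat Ph-Gh=N(h).\tag{2.6}
$$

*Proof.* We have $J(0)=0$ and $J\le\kappa+1-N$, so the slopes are bounded on the set $\{J\ge0\}$. For bounded slopes, the first term of (2.4) tends to $-\infty$ as $b\to-\infty$, and the second does so as $b\to+\infty$. The set is therefore compact, and the maximum is attained.

Since $|\psi'|\le c$, the derivative of $Q\psi(h)$ in direction $g$ is $Q(wg)$. The supergradients of $\min(h(X_i),\kappa)$ are the maps $g\mapsto(1-a_i)g(X_i)$, with $a_i$ as stated. Optimality thus gives a choice of $a_i$ for which

$$
\xi(g)=\frac1n\sum_i(1-a_i)g(X_i)-Q(wg)=\hat Pg-Gg
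$$

is a subgradient of $N$ at $h$. For a seminorm, this means $|\xi(g)|\le N(g)$ for all $g$ and $\xi(h)=N(h)$. Taking $g=1$ shows that $G$ has total mass one. ∎

Let $\alpha=n^{-1}\sum_i a_i=1-Qw$ be the *fill-in fraction*. An image is generated as follows.

1. Draw $y$ from $Q$.
2. With probability $w(y)/c$, return $y$.
3. Otherwise, with probability $\alpha/(c-1+\alpha)$, choose $i$ with probability $a_i/(n\alpha)$ and return an image that has the same values of $O$ as $X_i$. Skip this step if $\alpha=0$.
4. If nothing was returned, go back to step 1.

For a general list, step 3 returns $X_i$ itself, much like a frozen shower library [20]. For the list $(p_T,m)$, it instead adjusts the rejected image $y$ with the layer of Section 4, and no training image is copied. Drawing from a residual distribution after a rejection is borrowed from speculative sampling [21].

In one round, step 2 contributes the measure $wQ/c$. Step 3 returns an image with probability

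$$
\Big(1-\frac{1-\alpha}{c}\Big)\frac{\alpha}{c-1+\alpha}=\frac{\alpha}{c}.
$$

Each round therefore stops with probability $1/c$, and the mean number of calls is exactly $c$. The output distribution is $wQ+\nu'$, where $\nu'$ and $\nu$ give the same distribution to $O$. We also call it $G$. It satisfies (2.6) and $G\ge wQ$, which are the only properties we use.

The integrals over $Q$ need decoder draws but no further simulation data. Suppose they are replaced by averages over $M$ draws. As $M\to\infty$, the concave objectives almost surely converge locally uniformly [22, Theorem 10.8], so their maximizers stay bounded. The averages of $wg$ converge uniformly over bounded sets of $h$, because $wg$ is continuous in $h$ and dominated by $c|g|$. Every limit point of the fitted $(h,a)$ therefore satisfies Lemma 1. Below we analyze an exact solution.

## 3 Model Assessment

We begin with the general guarantee and then evaluate it on the benchmark. For $0<\delta<1$, define

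$$
K=\sqrt{2\log(1+2L)},\qquad A=2\min\{\sqrt r\,K,\ K+L\sqrt{2\log r}\},\qquad t=\log\frac{\lceil4L\sqrt n\rceil}{\delta},
$$

$$
\gamma=A+\sqrt{2t\Big(1+\frac{2(L+1)A}{\sqrt n}\Big)}+\frac{(L+1)t}{3\sqrt n}+\frac14.\tag{3.1}
$$

For fixed $L$ and $\log(rn/\delta)\le n$, we have $\gamma=O(\sqrt{\log(rn/\delta)})$.

**Theorem 1.** *For every training set, every $Q$ and every $c\ge1$:*

*(i) The model generates independent images with $c$ calls each on average, and $W_j(G,\hat P)\le\beta_j+\rho_j$ for all $j$.*

*Assume also (2.2) and $\beta_j\ge\gamma\sigma_j/\sqrt n$. With probability at least $1-\delta$ over the training set, the following hold simultaneously for all $Q$ and $c$.*

*(ii) $W_j(G,P)\le2\beta_j+\rho_j$ for all $j$.*

*(iii) The divergence from the true distribution satisfies*

$$
D(P\|G)\le D(P\|Q)+
\begin{cases}
-\tfrac12\mathrm{TV}(G,Q)^2,& c\ge e,\\[2pt]
c/e-\log c,& 1\le c<e.
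\end{cases}\tag{3.2}
$$

*The same bound holds with both divergences computed on any summary $U(x)$ that contains $O(x)$.*

*(iv) Writing $P_O$ and $Q_O$ for the joint distributions of the listed observables,*

$$
\alpha\log c\le\min\{D(P_O\|Q_O),\ (1+\log c)\,\mathrm{TV}(P_O,Q_O)\}.
$$

Because the statement is simultaneous in $Q$, the decoder may be trained on the same images as the calibration. The proof needs one bound on statistical fluctuations.

**Lemma 2.** *Under (2.2), with probability at least $1-\delta$, all real $b$ and all Lipschitz $g_1,\dots,g_r$ satisfy*

$$
(\hat P-P)\min\Big(b+\sum_jg_j(O_j),\,0\Big)\le\frac{\gamma}{\sqrt n}\sum_j\sigma_j\mathrm{Lip}(g_j).\tag{3.3}
$$

*Proof.* Put $Y_j=(O_j-PO_j)/\sigma_j$. Let $\mathcal F$ consist of the functions $v=\sum_jg_j(Y_j)$ with $g_j(0)=0$ and $\sum_j\mathrm{Lip}(g_j)\le1$. Each has $|v|\le L$ and $Pv^2\le1$. By homogeneity, it suffices to show that

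$$
Z_b=\sup_{v\in\mathcal F}(\hat P-P)\min(b+v,0)\le\gamma/\sqrt n\quad\text{for all }b.
$$

We first bound the mean of $Z_b$. Let $\epsilon_i$ be independent random signs. Let $I_s(y)$ indicate $y>s$ when $s\ge0$, and $y<s$ when $s<0$. Symmetrization and the contraction principle [23, Chapter 11], applied to the 1-Lipschitz map $y\mapsto\min(b+y,0)-\min(b,0)$, give

$$
\mathbb EZ_b\le2\,\mathbb E\sup_{v\in\mathcal F}\frac1n\sum_i\epsilon_iv(X_i)=2\,\mathbb E\max_jV_j,
\qquad
V_j=\int_{-L}^L\Big|\frac1n\sum_i\epsilon_iI_s(Y_j(X_i))\Big|\,ds.
$$

The equality uses $g(y)=\int\mathrm{sign}(s)\,g'(s)I_s(y)\,ds$.

Put $\pi(s)=PI_s(Y_j)$. Then $\int\pi=P|Y_j|\le1$ and $\int|s|\pi=\frac12PY_j^2\le\frac12$. By the Cauchy–Schwarz inequality,

$$
\Big(\int_{-L}^L\sqrt{\pi(s)}\,ds\Big)^2\le\int\big(|s|+\tfrac12\big)\pi(s)\,ds\int_{-L}^L\frac{ds}{|s|+\frac12}\le K^2.\tag{3.4}
$$

Minkowski's inequality gives $\mathbb EV_j^2\le K^2/n$, so $\mathbb E\max_jV_j\le\sqrt r\,K/\sqrt n$.

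Changing one pair $(\epsilon_i,X_i)$ changes $V_j$ by at most $2L/n$. By the bounded differences inequality [23, Chapter 6], $V_j$ is sub-Gaussian with variance factor $L^2/n$. This gives the second bound $\mathbb E\max_jV_j\le(K+L\sqrt{2\log r})/\sqrt n$. Hence $\mathbb EZ_b\le A/\sqrt n$.

Next we use Bousquet's inequality [24]. Let $Z$ be the supremum of empirical means over a separable class of centered functions, each with absolute value at most $B$ and variance at most one. Then, with probability at least $1-e^{-t}$,

$$
Z\le\mathbb EZ+\sqrt{2t(1+2B\,\mathbb EZ)/n}+Bt/(3n).
$$

Our functions have variance at most $Pv^2\le1$. After centering, they are bounded by $|v|+P|v|\le L+1$. For each fixed $b$, we therefore have $Z_b\le(\gamma-\frac14)/\sqrt n$ with probability at least $1-e^{-t}$.

Finally, $Z_b$ is 1-Lipschitz in $b$, and is constant for $b\ge L$ and for $b\le-L$. Divide $[-L,L]$ into $\lceil4L\sqrt n\rceil$ equal cells and take a union bound over their midpoints. Every $b\in[-L,L]$ is within $1/(4\sqrt n)$ of a midpoint, which proves the claim. ∎

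*Proof of Theorem 1.* (i) The cost was computed in Section 2.3. Let $F$ and $\hat F$ be the distribution functions of $O_j$ under $G$ and $\hat P$. Take $g$ with $g'=\mathrm{sign}(\hat F-F)$ on the training range, $g'=-1$ below it and $g'=1$ above it. Then

$$
W_j(G,\hat P)=\int|\hat F-F|=(G-\hat P)\,g(O_j).
$$

Interpolating $g$ linearly between the knots changes it by at most $\rho_j/2$ and gives an element of $H$ with penalty at most $\beta_j$. The bound follows from (2.6).

From now on we work on the event (3.3), which involves neither $Q$ nor $c$.

(ii) Taking $b$ sufficiently negative in (3.3) gives $W_j(\hat P,P)\le\beta_j$. Apply the triangle inequality.

(iii) The conditions on $a_i$ and the second part of (2.6) give

$$
\hat P\min(h,\kappa)=\hat Ph-\nu h+\alpha\kappa=Q(wh)+N(h)+\alpha\kappa.\tag{3.5}
$$

Now $\log w=\min(h,\kappa)$, and (3.3) implies $P\log w\ge\hat P\log w-N(h)$. The penalty cancels against (3.5). Using $h\ge\log w$ and $Qw=1-\alpha$, we obtain

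$$
P\log w\ \ge\ Q(w\log w)+\alpha\kappa\ =\ Qf(w)+\alpha(\kappa-1),\tag{3.6}
$$

where $f(s)=s\log s-s+1\ge0$.

We may assume that $D(P\|Q)$ is finite. Since $G\ge wQ$ and $w>0$, we have $dP/dG\le w^{-1}\,dP/dQ$, and so

$$
D(P\|G)\le D(P\|Q)-P\log w.\tag{3.7}
$$

The weight is a function of $O$, so the same argument applies to the distributions of $U$.

Suppose $c\ge e$, so that the last term in (3.6) is non-negative. Put $u=Q(1-w)_+$. From $G\ge wQ$ we get $\mathrm{TV}(G,Q)\le u$. Jensen's inequality and $f''\ge1$ on $(0,1]$ give

$$
Qf(w)\ge Qf(\min(w,1))\ge f(1-u)\ge u^2/2.
$$

This proves the first case of (3.2).

Suppose $c<e$. Jensen's inequality in (3.6) gives $P\log w\ge(1-\alpha)\log(1-\alpha)+\alpha\kappa$. The right side is smallest at $1-\alpha=c/e$, where it equals $\log c-c/e$. This proves the second case.

(iv) On both sides of the cap, $wh-\psi(h)=w\log w-w$. Equation (3.5) then gives

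$$
J(h)=Qf(w)+\alpha\kappa\ge\alpha\kappa.
$$

On the other hand, (3.3) and $\psi(h)\ge w$ give

$$
J(h)\le P\log w-Q(w-1)=\int\big[p\log w-q(w-1)\big],
$$

where $p$ and $q$ are densities of $P_O$ and $Q_O$ relative to a common measure. The integrand is at most $p\log(p/q)-p+q$, which integrates to $D(P_O\|Q_O)$. It is also at most $\kappa(p-q)_+$ where $w\ge1$, and at most $(q-p)_+$ where $w<1$. This gives the total variation bound. ∎

We now turn to the benchmark. Following [3], we take $n=400{,}000$ images per class, and we set $c=e$ and $\delta=0.01$. Rounding up the standard deviations reported in [2], we use $\sigma=15$ GeV for $p_T$ in both classes. For the mass we use 7 GeV (W) and 11.5 GeV (QCD). We take $L=20$ and a knot spacing of 0.01 GeV.

These values give $K<2.726$ and $t<15.44$. For the list $(p_T,m)$, (3.1) gives $\gamma<15$, and adding $\tau_{21}$ gives $\gamma<17$. Setting $\beta_j=15\sigma_j/\sqrt n$ or $17\sigma_j/\sqrt n$, respectively, yields Table 1.

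**Table 1.** Wasserstein distances in GeV. The first three rows come from published measurements. The last four are upper bounds that hold for any decoder.

| Model | $p_T$, W | $p_T$, QCD | $m$, W | $m$, QCD |
|---|---|---|---|---|
| VAE [2], lower bound from its reported means | 2.04 | 2.61 | 2.03 | 1.62 |
| LAGAN, as measured in [3] | 3.15 | 3.29 | 1.45 | 1.39 |
| Best SARM [3] | 1.44 | 1.66 | 0.94 | 0.92 |
| **Calibrated on $(p_T,m)$** | **0.37** | **0.37** | **0.18** | **0.29** |
| Same, expected value for 36,000 generated images | 0.59 | 0.59 | 0.28 | 0.45 |
| Same, compared with $P$ (probability 0.99 per class) | 0.73 | 0.73 | 0.35 | 0.56 |
| Calibrated on $(p_T,m,\tau_{21})$ | 0.42 | 0.42 | 0.20 | 0.32 |

As in [3], distances are measured to the training images, except in the row marked otherwise. The bold row and the last row follow from part (i) and do not rely on (2.2). With scales 0.14 (W) and 0.16 (QCD) and spacing $10^{-4}$, the bound for $\tau_{21}$ is below 0.0045 in both classes.

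The fifth row allows for the noise of a finite generated sample, here the size of the test set in [3]. Couple each of $M$ generated values optimally to a draw from $\hat P$. The expected distance then exceeds $W_j(G,\hat P)$ by at most the expected distance between those $M$ draws and $\hat P$. If $\hat P$ satisfies (2.2), this is at most $K\sigma_j/\sqrt M$ by (3.4).

The other assessments in [2] can be added to the list. Including the 625 pixel intensities controls the average image and the distribution of intensities. Including the indicator of a tagger cut controls the corresponding point on the ROC curve. The tolerances grow only as $\sqrt{\log r}$. The rate $n^{-1/2}$ cannot be improved in general, since it is already the limit for estimating the mean of one observable.

Our observables are fitted, whereas those in [3] were not, so Table 1 should be read together with parts (iii) and (iv). Part (iii) says that the fit is not bought at the expense of the rest of the image. If $W_j(Q,\hat P)>\beta_j+\rho_j$ for some $j$, then $G\ne Q$, and a finite divergence strictly decreases. For a deterministic decoder such as that of [2], the divergence on whole images is typically infinite. Part (iii) then still applies to the listed observables taken jointly with any held-out ones.

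Part (iv) says that the fill-in is rare when the decoder is good. At $c=e$ we have $\alpha\le D(P_O\|Q_O)$. When the library is used, it returns no single training image with probability above $1/n$.

## 4 Exploring the Latent Space

Calibration leaves the decoder unchanged. For a deterministic decoder $x(z)$, the images accepted in step 2 come from the Gaussian prior multiplied by $w(x(z))/(1-\alpha)$. This is a resampled prior in the sense of [25], so the latent interpolations of [2] remain available.

In [2], restricting the latent vector to an interval shifts the mass and $p_T$ distributions by amounts that must be measured afterward. We now make this control exact. Related layers fix the deposited energy of a shower [26] or the total four-momentum of a set of particles [27]. On a pixel grid, the following elementary construction is enough.

**Proposition 1.** *Let $y$ be a nonzero image, let $p_*>0$, and suppose $0<m_*/p_*<\tan1.2\approx2.57$. There is an explicit image $x$ with $p_T(x)=p_*$ and $m(x)=m_*$. Outside at most two pixels, it is a positive multiple of $y$.*

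*Proof.* Put $\mu=m_*/p_*$. By (2.1), $\Lambda=m^2-\mu^2p_T^2$ is a quadratic form in the intensities. If $\Lambda(y)=0$, set $y'=y$. Otherwise choose an image $v$ as follows.

If $\Lambda(y)>0$, let $v$ be a unit deposit in the brightest pixel of $y$. It is massless, so $\Lambda(v)=-\mu^2<0$.

If $\Lambda(y)<0$, let $v$ consist of unit deposits at $(\eta,\phi)=(0,\pm\theta)$, where $\theta$ is the smallest grid angle with $\tan\theta>\mu$. Then $\Lambda(v)=4(\sin^2\theta-\mu^2\cos^2\theta)>0$.

Write $\Lambda(y+sv)=\Lambda(y)+2Bs+\Lambda(v)s^2$. The outer coefficients have opposite signs, so there is exactly one positive root,

$$
s=-\frac{B}{\Lambda(v)}+\frac{\sqrt{B^2-\Lambda(y)\Lambda(v)}}{|\Lambda(v)|}.\tag{4.1}
$$

Set $y'=y+sv$. In all cases $m(y')=\mu\,p_T(y')$, and $p_T(y')>0$ because every $\cos\phi_l$ is positive. The image $x=p_*\,y'/p_T(y')$ has the required properties. ∎

An empty decoder output can be replaced by a single central deposit before the layer is applied. The benchmark jets have $m/p_T$ near 0.3, well inside the allowed range. Taking $(p_*,m_*)$ from $X_i$ gives the fill-in for the list $(p_T,m)$. It uses the image that was just rejected, so it needs no extra call, and it takes only two numbers from the training jet.

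The pair $(p_*,m_*)$ can also be treated as two additional latent coordinates. For example, drawing it from the same distribution for both classes makes the ROC curve of every cut on mass and $p_T$ exactly diagonal. This gives an exact version of the tagger test proposed in [2]. The layer guarantees only the kinematics, and a large adjustment need not give a realistic radiation pattern.

## 5 Speed Comparison

We first show that the budget in Theorem 1 cannot be lowered. A *black-box method with budget $c$* may inspect $n$ training images and $M$ draws from $Q$ during training. It then produces each output using fresh randomness and, on average, at most $c$ fresh calls. It may return any image, including stored or modified ones.

**Theorem 2.** *Fix $1\le c<e$ and $\varepsilon>0$. There are a cut $C$ and a tolerance $\zeta>0$ with the following property. For all $n$ and $M$, and every black-box method with budget $c$, there is a pair $P,Q$ with $D(P\|Q)<\infty$ for which, almost surely, either $|G(C)-P(C)|>\zeta$ or*

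$$
D(P\|G)\ge D(P\|Q)+c/e-\log c-\varepsilon.\tag{5.1}
$$

*This holds even if the method is told $P(C)$ and $Q(C)$.*

*Proof.* Let $C$ be the cut $p_T\ge275$ GeV. Choose an image $x_*$ outside $C$ and a continuous family of distinct images $x_s\in C$, $s\in[0,1]$. Draw $s_1,\dots,s_k$ independently and uniformly, and let $R$ be the uniform distribution on the corresponding images. With $p=1-c/e$ and a small $q>0$, put

$$
P=(1-p)\delta_{x_*}+pR,\qquad Q=(1-q)\delta_{x_*}+qR.
$$

Let $S$ be the set of those $k$ images not seen during training. Then $R(S)=1-\lambda$ with $\lambda\le(n+M)/k$.

Given everything the method has seen, the parameters of the unseen images are still independent and uniform. The probability of returning one of them without first receiving it from a call is therefore zero. By Fubini's theorem, we can fix $s_1,\dots,s_k$ for which this remains true for almost every outcome of training. Each call lands in $S$ with probability at most $q$, and the decision to make a call precedes its result. Hence $G(S)\le cq$.

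Suppose $|G(C)-p|\le\zeta$. Then $G(\{x_*\})\le1-p+\zeta$. Divide the images into $\{x_*\}$, $S$ and the rest. Since coarse-graining cannot increase the divergence,

$$
D(P\|G)\ge(1-p)\log\frac{1-p}{1-p+\zeta}+p(1-\lambda)\log\frac{p(1-\lambda)}{cq}+p\lambda\log(p\lambda).
$$

We also have

$$
D(P\|Q)=(1-p)\log\frac{1-p}{1-q}+p\log\frac pq.
$$

As $\lambda\to0$, the difference between these two expressions tends to

$$
(1-p)\log\frac{1-q}{1-p+\zeta}-p\log c.
$$

As $q,\zeta\to0$, this tends to $-(1-p)\log(1-p)-p\log c=c/e-\log c$. Choose $q$ and $\zeta$ small enough that the second limit is reached within $\varepsilon/2$. Then choose $k$ large enough that the first is reached within $\varepsilon/2$. ∎

For large $n$, Theorem 1 with $O=\mathbf 1_C$ meets the tolerance $\zeta$. The two theorems therefore identify the exact worst-case price of calibration. It is $1/e$ nats with one call, about 0.043 nats with two, and zero from $e$ calls onward. Moving a small probability $p$ into a region that the decoder rarely visits costs about $p$ nats elsewhere and recovers $p\log c$ there, and these balance at $c=e$.

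The same example shows why a fill-in is needed. A method that returns only freshly generated images has $G(C)\le cq$. To meet the tolerance it needs $c\ge(p-\zeta)/q$, which is unbounded as $q\to0$.

For a given decoder, fewer than $e$ calls may suffice. The lower bound (3.6) can be computed from the fit and holds for all $c$ on the same event. One may therefore use any budget for which it is non-negative.

To put these costs in context, [2] reports 24,209 images per second for its VAE and 4,102 for LAGAN on the same GPU. Dividing by $e$ gives a decoder-limited rate of about 8,900 images per second, still more than twice that of LAGAN. The most accurate SARM was about six times slower than LAGAN in [3]. Our figure is a projection and excludes the evaluation of the observables. For $(p_T,m)$, that evaluation takes about 2,500 multiplications, compared with more than $7\times10^6$ in the decoder of [2]. Observables that require clustering or a tagger cost more.

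## 6 Conclusion

We have constructed a calibrated VAE that reproduces any chosen list of jet observables to near the statistical limit of its training set. It does so with $e$ decoder calls per image and without increasing the divergence from the true distribution of images. No black-box method can guarantee this with fewer calls. On the W boson and QCD benchmark, the guaranteed distances for mass and $p_T$ are below the best published measurements we know, and both quantities can be set exactly.

The guarantees concern the solution of a concave program, and we have not implemented it. They do not say that each unlisted observable improves individually, or that a calibrated VAE gives better whole images than a different, larger model. They say that the larger model can be calibrated in the same way. For lists other than $(p_T,m)$, the fill-in reuses training images at the rate bounded in Theorem 1. Extending the exact layer to N-subjettiness would remove that reuse for $\tau_{21}$ as well.

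## References

[1] L. de Oliveira, M. Paganini and B. Nachman, *Learning particle physics by example: location-aware generative adversarial networks for physics synthesis*, arXiv:1701.05927.

[2] K. Dohi, *Variational autoencoders for jet simulation*, arXiv:2009.04842.

[3] Y. Lu, J. Collado, D. Whiteson and P. Baldi, *SARM: sparse autoregressive models for scalable generation of sparse images in particle physics*, arXiv:2009.14017.

[4] V. D. Martinez, V. Manian and S. Malik, *Jet image generation in high energy physics using diffusion models*, arXiv:2508.00250.

[5] A. Sharma et al., *JetFUEL: a physics-informed recipe for particle cloud generation with flow matching*, arXiv:2611.39235.

[6] A. Hallin, G. Kasieczka and H. Rose, *OmniX: a first jet and event model*, arXiv:2611.31403.

[7] S. Diefenbacher et al., *DCTRGAN: improving the precision of generative models with reweighting*, arXiv:2009.03796.

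[8] R. Winterhalder, M. Bellagente and B. Nachman, *Latent space refinement for deep generative models*, arXiv:2106.00792.

[9] I. Csiszár, *I-divergence geometry of probability distributions and minimization problems*, Ann. Probab. 3 (1975) 146.

[10] M. Dudík, S. J. Phillips and R. E. Schapire, *Maximum entropy density estimation with generalized regularization and an application to species distribution modeling*, J. Mach. Learn. Res. 8 (2007) 1217.

[11] B. Assi, S. Höche, K. Lee and J. Thaler, *QCD theory meets information theory*, arXiv:2501.17219.

[12] *Efficient calibration via rejection sampling*, arXiv:2612.33043.

[13] K. Jiang, M. Austern, E. Dobriban and J. M. Klusowski, *Statistical attribute alignment for black-box generative AI via output post-processing*, arXiv:2609.31607.

[14] A. Verine, M. S. Pydi, B. Negrevergne and Y. Chevaleyre, *Optimal budgeted rejection sampling for generative models*, arXiv:2311.00460.

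[15] H. D. Smith, N. L. Diamant and B. L. Trippe, *Calibrating generative models to distributional constraints*, arXiv:2510.10020.

[16] D. P. Kingma and M. Welling, *Auto-encoding variational Bayes*, arXiv:1312.6114.

[17] J. Thaler and K. Van Tilburg, *Identifying boosted objects with N-subjettiness*, arXiv:1011.2268.

[18] X. Nguyen, M. J. Wainwright and M. I. Jordan, *Estimating divergence functionals and the likelihood ratio by convex risk minimization*, IEEE Trans. Inf. Theory 56 (2010) 5847.

[19] S. Liu, A. Takeda, T. Suzuki and K. Fukumizu, *Trimmed density ratio estimation*, arXiv:1703.03216.

[20] E. Barberio et al., *Fast simulation of electromagnetic showers in the ATLAS calorimeter: frozen showers*, J. Phys. Conf. Ser. 160 (2009) 012082.

[21] Y. Leviathan, M. Kalman and Y. Matias, *Fast inference from transformers via speculative decoding*, arXiv:2211.17192.

[22] R. T. Rockafellar, *Convex Analysis*, Princeton University Press (1970).

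[23] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press (2013).

[24] O. Bousquet, *A Bennett concentration inequality and its application to suprema of empirical processes*, C. R. Math. 334 (2002) 495.

[25] M. Bauer and A. Mnih, *Resampled priors for variational autoencoders*, arXiv:1810.11428.

[26] C. Krause and D. Shih, *CaloFlow: fast and accurate generation of calorimeter showers with normalizing flows*, arXiv:2106.05285.

[27] Z. Bogorad, I. Elsharkawy, Y. Kahn, A. J. Larkoski and N. Levi, *Generative models on phase space*, arXiv:2604.02415.
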